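\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\title{Day convolution via comma $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\angs}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\iy}{\infty}
\newcommand{\ot}{\otimes}
\newcommand{\X}{\times}
\newcommand{\comma}{\mathbin{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lax}{\mathrm{lax}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cocart}{Cocart}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Top}{\mathbf{Top}}

\theoremstyle{definition}
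\newtheorem{dfn}[subsection]{Definition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{ntn}[subsection]{Notation}
\newtheorem{obs}[subsection]{Observation}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rec}[subsection]{Recollection}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction of the Day convolution symmetric monoidal structure on a functor $\iy$-category $\Fun(\mb{C},\mb{D})$, and a short proof that its $E_\iy$ monoids are the lax symmetric monoidal functors. Both come from replacing a functor by its comma category, regarded as an $\iy$-category over $\mb{C}\X\mb{D}$.
\end{abstract}

\section{Introduction}

Day \cite{Day70} showed how to multiply two functors $F,G:\mc{C}\to\mc{D}$ between symmetric monoidal categories when $\mc{D}$ has enough colimits: form $(c,c')\mapsto Fc\ot Gc'$, and take its left Kan extension along the tensor product of $\mc{C}$. The commutative monoids for this product are the lax symmetric monoidal functors.

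Glasman \cite{Gla} carried this over to $\iy$-categories, and we give a new proof of his theorem. Let $\mb{C}$ be a small symmetric monoidal $\iy$-category, and let $\mb{D}$ be a symmetric monoidal $\iy$-category with small colimits, preserved by the tensor product in each variable. We show that $\Fun(\mb{C},\mb{D})$ has a symmetric monoidal structure given by Day's formula (Proposition \ref{symmon}), that its commutative algebras form the $\iy$-category of lax symmetric monoidal functors $\mb{C}\to\mb{D}$ (Proposition \ref{algebras}), and that its tensor product again preserves colimits in each variable (Lemma \ref{colimits}). In Section \ref{yoneda} we make the Yoneda embedding symmetric monoidal, which identifies the structure on presheaves with Lurie's.

Several proofs are known. Glasman starts from a relative functor category with fibers $\Fun(\mb{C}^n,\mb{D}^n)$ and cuts it down to $\Fun(\mb{C},\mb{D})^n$. This is delicate, because the functor from the second to the first need not be fully faithful. Lurie \cite[\S 2.2.6]{HA}, Hinich \cite[\S 2.8]{Hin} and Blom--Loubaton--Ruit \cite{BLR} prove general exponentiability theorems for $\iy$-operads. The most direct proof we know of is that of Winges \cite{Win}. He uses a model due to Hinich, in which a functor is encoded as a cartesian fibration over $\Delta^1$, and computes its algebras by means of free fibrations and the two-variable straightening of \cite{HHLN}. These later works also cover situations that we don't consider.

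We encode $F:\mb{C}\to\mb{D}$ by the $\iy$-category $\Ga F$ of triples $(c,d,d\to Fc)$. This embeds $\Fun(\mb{C},\mb{D})$ fully faithfully in the slice $\Cat_{/\mb{C}\X\mb{D}}$. The slice is already symmetric monoidal, and its commutative algebras are the symmetric monoidal $\iy$-categories over $\mb{C}\X\mb{D}$. We define Day convolution as the resulting \emph{full} suboperad. Its algebras are the right ones because a lax monoidal structure on $F$ amounts to a monoidal structure on $\Ga F$ over $\mb{C}\X\mb{D}$. It is symmetric monoidal because colimit-preserving functors preserve left Kan extensions. We need no exponentiability theorem, no relative or operadic Kan extensions, and no two-variable straightening. The general facts about fibrations that Section \ref{day} relies on are listed in Recollection \ref{tools}.

The ingredients have precedents. Lemma \ref{street} is a form of the Yoneda lemma for comma objects, due to Street \cite{Str}; see \cite{RV} for $\iy$-categories. Monoidal structures on slices and on lax equalizers, which are instances or close relatives of one direction of Lemma \ref{segal}, appear in \cite[\S 2.2.2]{HA} and \cite[Construction IV.2.1]{NS}. When $\mb{D}$ is the $\iy$-category of spaces or of $\iy$-categories, Ramzi \cite{Ram} identifies Day convolution with a suboperad of $\Cat_{/\mb{C}}$; see also \cite[\S 6]{CH}, whose ideas go back to Heine. The proof of Proposition \ref{symmon} follows the pattern of Day's reflection theorem \cite{Day72} and of \cite[Proposition 2.2.1.9]{HA}. What we believe to be new is the use of the slice over $\mb{C}\X\mb{D}$, which handles an arbitrary target and yields the product and its algebras together.

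\section{The convolution product and its algebras}\label{day}

\begin{ntn}
We write $\F$ for the category of finite pointed sets and follow \cite{HA} on $\iy$-operads. All constructions, pullbacks in particular, are meant in the homotopy invariant sense. We fix universes of small and of large sets, and $\Cat$ is the $\iy$-category of \emph{large} $\iy$-categories. The general lemmas below hold in any universe, so they may be applied to $\Cat$ itself.

For $\iy$-categories $\mb{X},\mb{Y}$ over $\mb{B}$, we write $\Fun_\mb{B}(\mb{X},\mb{Y})$ for the $\iy$-category of functors over $\mb{B}$, and $\Nat$ for its mapping spaces. The fiber of $\mb{X}$ over $b$ is $\mb{X}_b$, the space of morphisms lying over a morphism $\beta$ is $\Map^\beta$, and cocartesian pushforward is $\beta_!$. Finally, $\Cocart(\mb{B})$ is the $\iy$-category of cocartesian fibrations over $\mb{B}$ and functors preserving cocartesian edges.
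\end{ntn}

\begin{rec}\label{tools}
We'll use three standard facts.
\begin{enumerate}[(a)]
\item There is an equivalence $\Cocart(\mb{B})\simeq\Fun(\mb{B},\Cat)$, natural in $\mb{B}$ \cite[\S 3.2]{HTT}. In particular, equivalences in $\Cocart(\mb{B})$ are detected on fibers.

\item Let $\mc{O}^\ot$ be an $\iy$-operad. An object $b$ over $\angs{n}$ has inert maps $\rho^i:b\to b_i$ to objects over $\angs{1}$, for $1\leq i\leq n$. If $\mb{V}$ has finite products, then $\Alg_\mc{O}(\mb{V}^\X)$ is naturally equivalent to the $\iy$-category of functors $M:\mc{O}^\ot\to\mb{V}$ for which the \emph{Segal maps} $M(b)\to\prod_i M(b_i)$ are equivalences \cite[Proposition 2.4.2.5]{HA}. By (a), $\Alg_\mc{O}(\Cat^\X)$ is therefore the full subcategory
\[\Mon_\mc{O}\subseteq\Cocart(\mc{O}^\ot)\]
of $\mc{O}$-monoidal $\iy$-categories. A functor over $\mc{O}^\ot$ between two of these is \emph{lax monoidal} if it preserves cocartesian edges over inert maps. It suffices to check this for the maps $\rho^i$ \cite[Remark 2.1.2.9]{HA}.

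\item If $p$ is a morphism of $\Cocart(\mb{B})$ and each $p_b$ has a right adjoint, then $p$ has a right adjoint relative to $\mb{B}$, meaning that the adjoint, unit and counit all lie over $\mb{B}$. This is the dual of \cite[Proposition 7.3.2.6]{HA}.
\end{enumerate}
\end{rec}

Fix $\iy$-categories $\mb{X}$ and $\mb{Y}$ over $\mb{B}$. By a \emph{span} we mean an object $\mb{E}$ of $\Cat_{/\mb{X}\X_\mb{B}\mb{Y}}$, and we call its legs $p:\mb{E}\to\mb{X}$ and $q:\mb{E}\to\mb{Y}$. Given functors $T:\mb{Y}\to\mb{Z}$ and $H:\mb{X}\to\mb{Z}$ over $\mb{B}$, define a span $T\comma H$ by the pullback
\[\begin{tikzcd}[column sep=huge]
T\comma H \ar[r] \ar[d] & \Fun(\Delta^1,\mb{Z})\X_{\Fun(\Delta^1,\mb{B})}\mb{B} \ar[d, "{(\mathrm{source},\,\mathrm{target})}"] \\
\mb{X}\X_\mb{B}\mb{Y} \ar[r, "{(Tq,\,Hp)}"] & \mb{Z}\X_\mb{B}\mb{Z}.
\end{tikzcd}\]
Its objects are triples $(x,y,\alpha:Ty\to Hx)$ lying over a single object of $\mb{B}$. By construction, for every span $\mb{E}$ we have
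\begin{equation}\label{univ}
\Map(\mb{E},T\comma H)\simeq\Nat(Tq,Hp).
\end{equation}
The right side is functorial in $\mb{E}$ and $H$, which makes $T\comma H$ functorial in $H$.

\begin{dfn}
The \emph{graph} of a functor $F:\mb{X}\to\mb{Y}$ over $\mb{B}$ is the span $\Ga F=\id_\mb{Y}\comma F$. We write $s:\mb{X}\to\Ga F$ for the section $x\mapsto(x,Fx,\id)$ of $p$. A span is called a graph if it is equivalent to some $\Ga F$.
\end{dfn}

Forming graphs commutes with base change in $\mb{B}$, and $\Ga(\prod_i F_i)\simeq\prod_i\Ga F_i$.

\begin{lem}\label{street}
The map
\[\Nat(TF,H)\to\Map(\Ga F,T\comma H),\qquad \phi\mapsto\big((x,y,\alpha)\mapsto(x,y,\phi_x\circ T\alpha)\big),\]
which is natural in $F$ and $H$, is an equivalence. Its inverse is restriction along $s$. In particular, $\Ga:\Fun_\mb{B}(\mb{X},\mb{Y})\to\Cat_{/\mb{X}\X_\mb{B}\mb{Y}}$ is fully faithful.
\end{lem}

\begin{proof}
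The section $s$ is right adjoint to $p$ relative to $\mb{B}$. The counit is the identity, and the unit $\eta$ is $(\id,\alpha):(x,y,\alpha)\to(x,Fx,\id)$. (This is the pullback along $F$ of the adjunction between the target and identity-arrow functors of an arrow category.) Thus $qs=F$, and $q\eta:q\to Fp$ is the tautological transformation. Precomposition gives an adjunction $s^*\dashv p^*$ between $\Fun_\mb{B}(\Ga F,\mb{Z})$ and $\Fun_\mb{B}(\mb{X},\mb{Z})$, so
\[\Nat(TF,H)=\Nat(s^*(Tq),H)\simeq\Nat(Tq,p^*H).\]
This equivalence sends $\phi$ to $\phi p\circ Tq\eta$, and its inverse sends $\psi$ to $\psi s$. Now apply \eqref{univ}. For the last assertion take $T=\id$.
\end{proof}

For the next three lemmas, $\mb{X}$ and $\mb{Y}$ are cocartesian fibrations over $\mb{B}$. The functor $F$ need not preserve cocartesian edges. For $\beta:a\to b$ and $x\in\mb{X}_a$ there is a comparison map
\[\theta_x:\beta_!Fx\to F\beta_!x,\]
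which is an equivalence just when $F$ takes $x\to\beta_!x$ to a cocartesian edge.

\begin{lem}\label{cocart}
The projection $\Ga F\to\mb{B}$ is a cocartesian fibration, and an edge is cocartesian if and only if its images in $\mb{X}$ and $\mb{Y}$ are. Pushforward is given by
\[\beta_!(x,y,\alpha)=(\beta_!x,\ \beta_!y,\ \theta_x\circ\beta_!\alpha).\]
\end{lem}

\begin{proof}
The formula for mapping spaces in an arrow category gives
\[\Map^\gamma\big((x,y,\alpha),(x',y',\alpha')\big)\simeq\Map^\gamma(x,x')\X_{\Map^\gamma(y,Fx')}\Map^\gamma(y,y').\]
Precomposition with an edge whose images in $\mb{X}$ and $\mb{Y}$ are cocartesian induces an equivalence on each of the three spaces on the right. Such an edge is therefore cocartesian. There is one over $\beta$ with any given source $(x,y,\alpha)$: choose cocartesian edges $x\to\beta_!x$ and $y\to\beta_!y$, and factor $y\to Fx\to F\beta_!x$ through $\beta_!y$. This gives the stated formula, and the uniqueness of cocartesian lifts shows that there are no other cocartesian edges.
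\end{proof}

\begin{lem}\label{families}
The functor
\[\Ga:\Fun_\mb{B}(\mb{X},\mb{Y})\to\Cocart(\mb{B})_{/\mb{X}\X_\mb{B}\mb{Y}}\]
is fully faithful. An object $\mb{E}$ is in its essential image if and only if every fiber $\mb{E}_b\to\mb{X}_b\X\mb{Y}_b$ is a graph.
\end{lem}

\begin{proof}
Let $\mb{E}$ be an object of the target. By Lemma \ref{cocart}, every map of spans from $\mb{E}$ to a graph preserves cocartesian edges. Full faithfulness thus follows from Lemma \ref{street}.

The fibers of a graph are graphs. Conversely, suppose that each $\mb{E}_b$ is the graph of some $G_b:\mb{X}_b\to\mb{Y}_b$. Then each $p_b$ has a right adjoint, so by Recollection \ref{tools}(c), $p$ has a right adjoint $s$ relative to $\mb{B}$, with unit $\eta$. Put $F=qs$. By \eqref{univ}, the transformation $q\eta:q\to Fp$ defines a map of spans $u:\mb{E}\to\Ga F$. By uniqueness of adjoints, $(s,\eta)$ restricts over $b$ to the adjunction in the proof of Lemma \ref{street}. Hence $F_b\simeq G_b$, and $q\eta$ restricts to the tautological transformation, so $u_b$ is an equivalence. As $u$ preserves cocartesian edges, it is an equivalence.
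\end{proof}

\begin{lem}\label{segal}
Suppose that $\mb{B}=\mc{O}^\ot$ is an $\iy$-operad and that $\mb{X}$ and $\mb{Y}$ are $\mc{O}$-monoidal. Then $\Ga F$ is $\mc{O}$-monoidal if and only if $F$ is lax monoidal. Moreover, $\Ga$ identifies the $\iy$-category $\Fun^\lax_\mc{O}(\mb{X},\mb{Y})$ of lax monoidal functors with the full subcategory of $(\Mon_\mc{O})_{/\mb{X}\X_\mb{B}\mb{Y}}$ on those $\mb{E}$ whose fibers over the objects of $\mc{O}=\mc{O}^\ot_{\angs{1}}$ are graphs.
\end{lem}

\begin{proof}
Use the Segal maps to identify $\mb{X}_b$ with $\prod_i\mb{X}_{b_i}$ and $\mb{Y}_b$ with $\prod_i\mb{Y}_{b_i}$. The Segal map of $\Ga F$ is then a map of spans
\[\textstyle\Ga(F_b)\to\prod_i\Ga(F_{b_i})\simeq\Ga(\prod_iF_{b_i}).\]
By Lemma \ref{street} it comes from a natural transformation, whose component at $x$ is found by evaluating on $s(x)$. By Lemma \ref{cocart}, that component is the tuple of comparison maps $\theta_x:\rho^i_!Fx\to F\rho^i_!x$. So the Segal maps are all equivalences if and only if $F$ preserves cocartesian edges over all the $\rho^i$, which is the first claim.

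If $\mb{E}$ is $\mc{O}$-monoidal and its fibers over $\mc{O}$ are graphs, then all its fibers are products of graphs, and hence graphs. The second claim now follows from the first and Lemma \ref{families}.
\end{proof}

Now let $\mb{C}^\ot$ and $\mb{D}^\ot$ be symmetric monoidal $\iy$-categories, possibly large. Their product $\mb{C}^\ot\X_\F\mb{D}^\ot$ corresponds to a commutative algebra $A:\F\to\Cat^\X$, that is, to a lax monoidal functor out of the terminal symmetric monoidal $\iy$-category. By Lemma \ref{segal}, its graph
\[\mb{K}^\ot=\Ga A\]
is a symmetric monoidal $\iy$-category. The underlying $\iy$-category is $\mb{K}=\Cat_{/\mb{C}\X\mb{D}}$. By Lemma \ref{cocart}, the tensor product of spans $\mb{E}_1,\dots,\mb{E}_n$ is the composite
\[\mb{E}_1\X\dots\X\mb{E}_n\to\mb{C}^n\X\mb{D}^n\xrightarrow{\mu\X\mu}\mb{C}\X\mb{D},\]
where $\mu$ denotes the $n$-fold tensor product of $\mb{C}$ or of $\mb{D}$. We allow $n=0$ throughout.

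\begin{obs}\label{slice}
For a large $\iy$-operad $\mc{O}^\ot$, put $\mb{C}_\mc{O}=\mc{O}^\ot\X_\F\mb{C}^\ot$, and define $\mb{D}_\mc{O}$ likewise. The definition of the graph gives
\[\Fun_\F(\mc{O}^\ot,\mb{K}^\ot)\simeq\Fun_\F(\mc{O}^\ot,\Cat^\X)_{/A_\mc{O}},\]
where $A_\mc{O}$ is the restriction of $A$ to $\mc{O}^\ot$. By Lemma \ref{cocart}, a functor to $\mb{K}^\ot$ preserves inert edges if and only if its projection to $\Cat^\X$ does. With Recollection \ref{tools}(b), this yields
\[\Alg_\mc{O}(\mb{K})\simeq\Alg_\mc{O}(\Cat^\X)_{/A_\mc{O}}\simeq(\Mon_\mc{O})_{/\mb{C}_\mc{O}\X_{\mc{O}^\ot}\mb{D}_\mc{O}}.\]
\end{obs}

\begin{dfn}
The \emph{Day convolution} $\Fun(\mb{C},\mb{D})^\ot$ is the full subcategory of $\mb{K}^\ot$ whose objects over $\angs{n}$ are the $n$-tuples of graphs of functors $\mb{C}\to\mb{D}$.
\end{dfn}

This is a full suboperad of $\mb{K}^\ot$, and by Lemma \ref{street} its underlying $\iy$-category is $\Fun(\mb{C},\mb{D})$. To compute its operations, write
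\[\textstyle\boxtimes_iF_i=\mu\circ\prod_iF_i:\mb{C}^n\to\mb{D}\]
for the external product of $F_1,\dots,F_n:\mb{C}\to\mb{D}$.

\begin{lem}\label{multi}
For $T:\mb{D}\to\mb{Z}$ and $H:\mb{C}\to\mb{Z}$, evaluation on the objects $(s(c_1),\dots,s(c_n))$ gives an equivalence
\[\textstyle\Map_\mb{K}\big(\bigotimes_i\Ga F_i,\ T\comma H\big)\simeq\Nat(T\circ\boxtimes_iF_i,\ H\mu),\]
natural in the $F_i$ and in $H$.
\end{lem}

\begin{proof}
The pullback of $T\comma H$ to $\mb{C}^n\X\mb{D}^n$ is $T\mu\comma H\mu$. So the left side is the space of maps $\Ga(\prod_iF_i)\to T\mu\comma H\mu$ over $\mb{C}^n\X\mb{D}^n$, and Lemma \ref{street} applies.
\end{proof}

From here on, we assume that $\mb{C}$ is small, that $\mb{D}$ has small colimits, and that the tensor product of $\mb{D}$ preserves them in each variable. Given $F_1,\dots,F_n$, we may then form the pointwise left Kan extension $F=\mu_!(\boxtimes_iF_i)$. By Lemma \ref{multi} with $T=\id$, its unit $\kappa:\boxtimes_iF_i\to F\mu$ corresponds to a map of spans
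\[\textstyle w:\bigotimes_i\Ga F_i\to\Ga F.\]

\begin{lem}\label{key}
For every span $\mb{E}\in\mb{K}$ and every $G:\mb{C}\to\mb{D}$, the functor $\Map_\mb{K}(-,\Ga G)$ takes $w\ot\id_\mb{E}$ to an equivalence.
\end{lem}

\begin{proof}
Let $\mb{Z}=\Fun(\mb{E},\mb{D})$, and define $T:\mb{D}\to\mb{Z}$ and $H:\mb{C}\to\mb{Z}$ by
\[T(d)=d\ot q(-),\qquad H(c)=G(c\ot p(-)).\]
For any span $\mb{E}'$ with legs $p'$ and $q'$, currying and \eqref{univ} give
\[\Map_\mb{K}(\mb{E}'\ot\mb{E},\Ga G)\simeq\Nat(Tq',Hp')\simeq\Map_\mb{K}(\mb{E}',T\comma H),\]
naturally in $\mb{E}'$. So we must show that $\Map_\mb{K}(w,T\comma H)$ is an equivalence. Lemmas \ref{street} and \ref{multi} identify this map with
\[\Nat(TF,H)\to\Nat(T\circ\boxtimes_iF_i,\ H\mu),\qquad\phi\mapsto\phi\mu\circ T\kappa.\]
The Kan extension $F$ is computed by colimits over the small $\iy$-categories $\mb{C}^n\X_\mb{C}\mb{C}_{/c}$, and $T$ preserves small colimits by the hypothesis on $\mb{D}$. Hence $T\kappa$ exhibits $TF$ as the left Kan extension of $T\circ\boxtimes_iF_i$ along $\mu$, and the displayed map is an equivalence.
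\end{proof}

\begin{prop}\label{symmon}
The $\iy$-operad $\Fun(\mb{C},\mb{D})^\ot$ is a symmetric monoidal $\iy$-category. The tensor product of $F_1,\dots,F_n$ is $\mu_!(\boxtimes_iF_i)$.
\end{prop}

\begin{proof}
Since it is an $\iy$-operad, we only need to produce cocartesian lifts. Let $f:\angs{m}\to\angs{n}$ be a map in $\F$, let $x$ be an $m$-tuple of graphs, and let $x\to x'$ be a cocartesian lift of $f$ in $\mb{K}^\ot$. Each entry $x'_j$ is a tensor product of graphs, so the construction above gives a map $w_j:x'_j\to y_j$ to a graph. We claim that the composite $x\to x'\to y$ is cocartesian in $\Fun(\mb{C},\mb{D})^\ot$.

Take $g:\angs{n}\to\angs{k}$ and a $k$-tuple of graphs $z$. The map
\[\Map^g(y,z)\to\Map^{gf}(x,z)\simeq\Map^g(x',z)\]
is the product, over $1\leq l\leq k$, of the maps
\[\Map_\mb{K}\Big(\bigotimes_{g(j)=l}w_j,\ z_l\Big).\]
Up to reordering factors, a tensor product of the $w_j$ is a composite of maps of the form $w_j\ot\id_\mb{E}$. So these maps are equivalences by Lemma \ref{key}, which proves the claim. Taking $f$ to be the active map to $\angs{1}$ gives the formula.
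\end{proof}

\begin{prop}\label{algebras}
For every large $\iy$-operad $\mc{O}^\ot$ there is an equivalence
\[\Alg_\mc{O}(\Fun(\mb{C},\mb{D}))\simeq\Fun^\lax_\mc{O}(\mb{C}_\mc{O},\mb{D}_\mc{O})\simeq\Alg_{\mb{C}_\mc{O}}(\mb{D}),\]
compatible with restriction along maps of $\iy$-operads. In particular, taking $\mc{O}^\ot=\F$, the $\iy$-category of commutative algebras in $\Fun(\mb{C},\mb{D})^\ot$ is equivalent to that of lax symmetric monoidal functors $\mb{C}^\ot\to\mb{D}^\ot$.
\end{prop}

\begin{proof}
The left side is the full subcategory of $\Alg_\mc{O}(\mb{K})$ on the algebras that take each object of $\mc{O}$ to a graph. By Observation \ref{slice}, it consists of the $\mc{O}$-monoidal $\iy$-categories over $\mb{C}_\mc{O}\X_{\mc{O}^\ot}\mb{D}_\mc{O}$ whose fibers over $\mc{O}$ are graphs. Lemma \ref{segal} identifies these with $\Fun^\lax_\mc{O}(\mb{C}_\mc{O},\mb{D}_\mc{O})$. The second equivalence is the universal property of the pullback $\mb{D}_\mc{O}$. Each step commutes with base change in $\mc{O}^\ot$.
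\end{proof}

This is the universal property of the Day convolution $\iy$-operads of \cite[\S 2.2.6]{HA} and \cite{Win}, so our construction agrees with theirs. It determines the structure up to equivalence, and we make no use of the particular simplicial model in \cite{Gla}.

\begin{obs}\label{explicit}
Let $F$ be a lax monoidal functor $\mb{C}_\mc{O}\to\mb{D}_\mc{O}$. The corresponding algebra is the straightening of $\Ga F$. By \eqref{univ}, mapping a span $\mb{E}$ into the fibers of $\Ga F$ over $\mc{O}$ gives the functor $o\mapsto\Nat(q,F_op)$. So the underlying functor $\mc{O}\to\Fun(\mb{C},\mb{D})$ of the algebra is $o\mapsto F_o$, obtained from $F$ by currying.

An operation $\beta:(o_1,\dots,o_n)\to o$ acts by the pushforward $\beta_!:\bigotimes_i\Ga F_{o_i}\to\Ga F_o$. By Lemmas \ref{cocart} and \ref{multi}, this corresponds to the lax structure map $\theta:\boxtimes_iF_{o_i}\to F_o\mu$.
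\end{obs}

\begin{lem}\label{colimits}
The tensor product of $\Fun(\mb{C},\mb{D})^\ot$ preserves small colimits in each variable.
\end{lem}

\begin{proof}
The tensor product corepresents binary operations, so by the naturality in Lemma \ref{multi} it is the functor $(F,G)\mapsto\mu_!(F\boxtimes G)$. The external product preserves small colimits in each variable because they are computed pointwise, and $\mu_!$ is a left adjoint.
\end{proof}

Let $\Top$ be the $\iy$-category of small spaces with its cartesian monoidal structure. Give $\mb{C}^\op$ the symmetric monoidal structure classified by $\angs{n}\mapsto(\mb{C}^\ot_{\angs{n}})^\op$. In \cite[Corollary 4.8.1.12]{HA}, Lurie constructs a symmetric monoidal structure $\mc{P}(\mb{C})^\ot$ on presheaves and characterizes it by two properties: the Yoneda embedding extends to a symmetric monoidal functor, and the tensor product preserves small colimits in each variable.

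\begin{prop}\label{presheaves}
The Yoneda embedding extends to a symmetric monoidal functor $\mb{C}^\ot\to\Fun(\mb{C}^\op,\Top)^\ot$. Consequently $\Fun(\mb{C}^\op,\Top)^\ot\simeq\mc{P}(\mb{C})^\ot$ as symmetric monoidal $\iy$-categories.
\end{prop}

The second assertion follows from the first and Lemma \ref{colimits}. We prove the first in the next section.

\section{The Yoneda embedding is symmetric monoidal}\label{yoneda}

As in \cite[\S 3]{Gla}, we start by assembling the mapping spaces of the fibers of $\mb{C}^\ot$ into a single functor. For an $\iy$-category $\mb{X}$, the twisted arrow construction gives a left fibration $\Tw(\mb{X})\to\mb{X}^\op\X\mb{X}$ classified by $\Map_\mb{X}$. It is functorial in $\mb{X}$ and preserves finite products \cite[\S 5.2.1]{HA}. Applying it to $\angs{n}\mapsto\mb{C}^\ot_{\angs{n}}$ and unstraightening, we obtain a morphism
\[\pi:\Tw(\mb{C})^\ot\to(\mb{C}^\op)^\ot\X_\F\mb{C}^\ot\]
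of $\Cocart(\F)$ which is a left fibration on each fiber.

A morphism of cocartesian fibrations is itself a cocartesian fibration if it is one on each fiber and the pushforward functors preserve the fiberwise cocartesian edges \cite[Lemma A.1.8]{HMS}. For $\pi$ the second condition is automatic, since every edge of a left fibration is cocartesian. So $\pi$ is classified by a functor to $\Top$. Over $\angs{n}$, this functor is
\[(x,y)\mapsto\prod_{i=1}^n\Map_\mb{C}(x_i,y_i),\]
and inert maps act by projections. By Recollection \ref{tools}(b), it is a lax symmetric monoidal refinement of $\Map_\mb{C}:\mb{C}^\op\X\mb{C}\to\Top$. Its structure maps
\[\theta:\prod_i\Map_\mb{C}(x_i,y_i)\to\Map_\mb{C}\Big(\bigotimes_ix_i,\bigotimes_iy_i\Big)\]
are given by the tensor product of morphisms.

Now apply Proposition \ref{algebras} to $\Fun(\mb{C}^\op,\Top)^\ot$, with $\mc{O}^\ot=\mb{C}^\ot$. We get a lax symmetric monoidal functor
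\[h:\mb{C}^\ot\to\Fun(\mb{C}^\op,\Top)^\ot.\]
By Observation \ref{explicit}, its underlying functor is the Yoneda embedding, and its structure map at $(y_1,\dots,y_n)$ is adjoint to $\theta:\boxtimes_ih(y_i)\to h(y)\mu$, where $y=\bigotimes_iy_i$. To see that this structure map is an equivalence, we must show that for every presheaf $G$ the map
\[\Nat(h(y),G)\to\Nat(\boxtimes_ih(y_i),G\mu)\]
induced by $\theta$ is an equivalence. The presheaf $\boxtimes_ih(y_i)$ on $\mb{C}^n$ is represented by $(y_1,\dots,y_n)$, and $\theta$ sends the identity of this object to the identity of $y$. The Yoneda lemma therefore identifies the map with the identity of $G(y)$. This holds for all $n\geq0$, so $h$ is symmetric monoidal, and Proposition \ref{presheaves} is proved.

\begin{thebibliography}{HHLN}
\raggedright

\bibitem[BLR]{BLR} T. Blom, F. Loubaton and J. Ruit, \emph{Day convolution for algebraic patterns}, arXiv:2603.29815.

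\bibitem[CH]{CH} H. Chu and R. Haugseng, \emph{Free algebras through Day convolution}, arXiv:2006.08269.

\bibitem[Day70]{Day70} B. Day, \emph{On closed categories of functors}, Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970.

\bibitem[Day72]{Day72} B. Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra 2 (1972).

\bibitem[Gla]{Gla} S. Glasman, \emph{Day convolution for $\iy$-categories}, Math. Res. Lett. 23 (2016); arXiv:1308.4940.

\bibitem[HHLN]{HHLN} R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. 127 (2023).

\bibitem[HMS]{HMS} R. Haugseng, V. Melani and P. Safronov, \emph{Shifted coisotropic correspondences}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Hin]{Hin} V. Hinich, \emph{Yoneda lemma for enriched $\iy$-categories}, Adv. Math. 367 (2020).

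\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Ram]{Ram} M. Ramzi, \emph{A monoidal Grothendieck construction for $\iy$-categories}, arXiv:2209.12569.

\bibitem[RV]{RV} E. Riehl and D. Verity, \emph{Elements of $\iy$-Category Theory}, Cambridge University Press, 2022.

\bibitem[Str]{Str} R. Street, \emph{Fibrations and Yoneda's lemma in a 2-category}, Category Seminar (Sydney, 1972/1973), Lecture Notes in Math. 420, Springer, 1974.

\bibitem[Win]{Win} C. Winges, \emph{Hinich's model for Day convolution revisited}, Bull. Lond. Math. Soc. (2026), doi:10.1112/blms.70283; arXiv:2506.06025.

\end{thebibliography}

\end{document}
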